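\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\bp}{\mathbf p}
\newcommand{\bw}{\mathbf w}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Existence, uniqueness and multiplicity of frozen planet orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\allowdisplaybreaks

\begin{document}

\begin{abstract}
Frozen planet orbits are periodic motions of $n$ mutually repelling electrons on a half-line, the innermost of which bounces off a fixed nucleus. Baranzini, Canneori and Terracini proved that they exist for potentials subject to homogeneity, convexity and ordering conditions. We prove existence without these conditions. For Coulomb forces we then count the orbits. With two electrons and any nuclear charge $Z>1$ the orbit is unique and nondegenerate, even if no symmetry is imposed, and it is elliptic for $Z\le2$. For large atoms uniqueness fails: the number of orbits of a given period tends to infinity with $n$, uniformly over the whole existence range $Z>n-1$.
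\end{abstract}

\maketitle

\section{Introduction}

Place a nucleus of charge $Z$ at the origin and $n\ge2$ classical electrons on one side of it, at positions $q_1<\dots<q_n$. In atomic units their motion is governed by
\begin{equation}\label{eq:coulomb}
\ddot q_i=-\frac{Z}{q_i^2}+\sum_{j<i}\frac1{(q_i-q_j)^2}-\sum_{j>i}\frac1{(q_j-q_i)^2}.
\end{equation}
A \emph{frozen planet orbit} on $[0,T]$ is a continuous curve with $q_1<\dots<q_n$ on $[0,T]$ which, for $t>0$, has $q_1>0$ and solves the equations of motion, and which satisfies
\begin{equation}\label{eq:bc}
q_1(0)=\dot q_1(T)=0,\qquad \dot q_i(0)=\dot q_i(T)=0\quad(i\ge2).
\end{equation}
Reflecting it in time gives a $2T$-periodic motion with one collision between $q_1$ and the nucleus in each period.

For helium, such an orbit was discovered numerically and observed to be stable \cite{RW,RBWS}. Its existence was proved by Cieliebak, Frauenfelder and Volkov \cite{CFV1}, by Zhao \cite{Zhao}, and by Baranzini, Canneori and Terracini \cite{BCT2}. Uniqueness is known for a model in which the electrons interact through their mean positions \cite{Fra,CFV2}. For the true interaction, the best result we know is that the signed count of the symmetric orbits equals one \cite{CFV2}.

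Existence for arbitrary $n$ is due to Baranzini, Canneori and Terracini \cite{BCT}. They treat the more general system
\begin{equation}\label{eq:general}
\ddot q_i=-F_i(q_i)+\sum_{j<i}G_{ji}(q_i-q_j)-\sum_{j>i}G_{ij}(q_j-q_i),
\end{equation}
where $F_i=-f_i'$ and $G_{ij}=-g_{ij}'$ are positive and tend to zero at infinity, as do the potentials $f_i,g_{ij}$. Their Theorem 1 requires condition \eqref{A3} below and three further conditions:
\begin{itemize}
\item \emph{homogeneity}: $sf_i'+\alpha f_i\ge0\ge sg_{ij}'+\alpha g_{ij}$ for some $\alpha\in(0,2)$;
\item \emph{convexity} of every $f_i$;
\item \emph{ordering}: $F_j(t)\le F_l(s)+C$ whenever $j>l$ and $t\ge s$.
\end{itemize}
We assume only the following.
\begin{gather}
F_i,G_{ij}\colon(0,\infty)\to(0,\infty)\text{ are locally Lipschitz and bounded on }[1,\infty).\tag{A1}\label{A1}\\
\lim_{s\to0^+}G_{i,i+1}(s)=\infty\quad\text{and}\quad\int_0^1G_{i,i+1}=\infty\qquad\text{for all }i<n.\tag{A2}\label{A2}\\
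\forall R>0\ \exists R'>R:\quad F_j(s)>\sum_{i<j}G_{ij}(s-t_i)\quad\text{for all }j,\ s>R',\ t_i\in(0,R].\tag{A3}\label{A3}
\end{gather}

\begin{thm}\label{thm:existence}
Under \eqref{A1}--\eqref{A3}, system \eqref{eq:general} has a frozen planet orbit on $[0,T]$ for every $T>0$.
\end{thm}

The homogeneity condition gives $G_{ij}(s)\ge cs^{-1-\alpha}$ on $(0,1]$, so Theorem \ref{thm:existence} contains \cite[Theorem 1]{BCT}. Nothing is now asked of the attractions near the nucleus. They may be strong forces, need not be monotone, and may act more strongly on the outer electrons.

None of the three assumptions can simply be omitted.
\begin{itemize}
\item If $F_1(s)=s$, Sturm comparison forces $T<\pi/2$.
\item Let $n=2$, $F_1=F_2=s^{-2}$ and $G_{12}=\frac12(1+s)^{-2}$. Then $\int_0^T\ddot q_2=0$ forces $q_1(T)>1$. Since $|\ddot q_1|\le\frac92$ where $q_1\ge\frac12$, there is no orbit for $T\le\frac13$.
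\item For \eqref{eq:coulomb}, condition \eqref{A3} means $Z>n-1$. This is necessary, because $\int_0^T\ddot q_n=0$ and $q_n-q_j<q_n$.
\end{itemize}

Thus \eqref{eq:coulomb} has a frozen planet orbit exactly when $Z>n-1$, and one would like to know whether it is unique; the lack of information on this point is noted in \cite{BCT}. For two electrons the answer is yes. Call \emph{simple periodic orbit} a continuous curve on $[0,2T]$ which solves \eqref{eq:coulomb} with $0<q_1<q_2$ on $(0,2T)$ and satisfies
\[
q_1(0)=q_1(2T)=0,\qquad q_2(0)=q_2(2T)>0,\qquad \dot q_2(0)=\dot q_2(2T).
\]
No symmetry is assumed. The \emph{multipliers} of such an orbit are the eigenvalues of the linearisation of the map which, at fixed energy, sends $(q_2,\dot q_2)$ at one collision to its value at the next.

\begin{thm}\label{thm:helium}
Let $n=2$, $Z>1$ and $T>0$.
\begin{enumerate}[label=\roman*)]
\item System \eqref{eq:coulomb} has exactly one simple periodic orbit of period $2T$. It is symmetric about $t=T$, and its restriction to $[0,T]$ is the only frozen planet orbit.
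\item Its multipliers are different from $1$.
\item If $Z\le2$, and in particular for helium, its multipliers are non-real and of modulus one.
\end{enumerate}
\end{thm}

For many electrons the answer is no.

\begin{thm}\label{thm:many}
There is an integer $n_0$ with the following property. For every $N\ge1$ there is $Z_N$ such that, whenever
\[
n\ge n_0+2N\qquad\text{and}\qquad Z>\max\{n-1,Z_N\},
\]
system \eqref{eq:coulomb} has at least $2^N$ frozen planet orbits on $[0,T]$, for every $T>0$.
\end{thm}

Since $Z_N$ does not depend on $n$, the number of orbits tends to infinity with $n$ uniformly in $Z>n-1$. This covers neutral atoms. For fixed $n$ and large $Z$ there are at least $c\,2^{n/2}$ orbits. By \cite[Theorem 2]{BCT}, some family of orbits converges as $Z\to\infty$, after rescaling, to a folded Kepler orbit with double collisions only. The additional orbits found here develop triple collisions instead.

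We do not compute $n_0$ or $Z_N$, and we do not decide uniqueness for the intermediate values of $n$, beginning with $n=3$. Theorem \ref{thm:helium} $iii)$ concerns linear stability within the line, and we do not claim that the range $Z\le2$ is optimal.

Our approach is by shooting. The main new estimate is a monotonicity formula for two neighbouring electrons (Lemma \ref{lem:monotone}), which keeps $q_2$ away from the nucleus whatever the attractions are. Uniqueness rests on a comparison with two electrons in the absence of the nucleus. For multiplicity, we insert into the folded orbit of \cite{BCT} extra electrons which hover, receiving one small kick per period in a triple encounter. Such kicks exist because the scattering of three equal charges on a line does not merely permute their velocities. The construction is in the spirit of Bolotin's degenerate billiards \cite{Bol}, whose relevance to this problem was pointed out in \cite{BCT2}.

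Section \ref{sec:bounded} treats bounded attractions, and Section \ref{sec:existence} deduces Theorem \ref{thm:existence}. Theorems \ref{thm:helium} and \ref{thm:many} are proved in Sections \ref{sec:two} and \ref{sec:many}. The scattering computation is in Appendix \ref{app}.

\section{An existence theorem for bounded attractions}\label{sec:bounded}

We use the Poincar\'e--Miranda theorem \cite{Mir}: a continuous map $\Psi$ from a box $\prod_{k=1}^l[a_k,b_k]$ to $\R^l$ has a zero if, for each $k$, the component $\Psi_k$ is nonnegative on one of the two faces orthogonal to the $k$-th axis and nonpositive on the other.

Along a solution of \eqref{eq:general}, or of a truncation of it, let $A_j$ be the attraction on the $j$-th electron and $B_{ij}$ the repulsion between the $i$-th and the $j$-th. Put
\[
V_k=\sum_{j\ge k}\dot q_j,\qquad P_k=\sum_{i<k\le j}B_{ij},\qquad\text{so that}\qquad \dot V_k=P_k-\sum_{j\ge k}A_j .
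\]
Under the boundary conditions \eqref{eq:bc} we get, for $k\ge2$,
\begin{equation}\label{eq:balance}
\int_0^TP_k=\int_0^T\sum_{j\ge k}A_j .
\end{equation}
Since $|\ddot q_j|\le A_j+P_j+P_{j+1}$, a bound on the integrals of the attractions bounds the velocities. Collisions between electrons are then excluded by an argument of Lazer and Solimini \cite{LS}.

\begin{lemma}\label{lem:gap}
Let $G$ be as in \eqref{A1}--\eqref{A2} and let $C,\ell>0$. There is $c>0$ with the following property. If $0<\delta<c$, and $d$ is a $C$-Lipschitz function on an interval of length at least $\ell$ with $\int G(\max\{d,\delta\})\le C$, then $d\ge c$.
\end{lemma}

\begin{proof}
Choose $r$ with $G>C/\ell$ on $(0,r]$, and then $c<r$ with $\int_c^rG>C^2$. We have $d>r$ somewhere. If $d<c$ elsewhere, then $\int_c^rG\le\int G(\max\{d,\delta\})|\dot d|\le C^2$, a contradiction.
\end{proof}

\begin{prop}\label{prop:bounded}
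Assume \eqref{A1}--\eqref{A3}, let $\ve\in(0,1)$ and set $F_i^\ve(s)=F_i(\max\{s,\ve\})$. System \eqref{eq:general} with attractions $F_i^\ve$ has a frozen planet orbit on $[0,T]$.
\end{prop}

\begin{proof}
Let $\delta>0$ be so small that $G_{k-1,k}(\delta)>n\max_j\sup F_j^\ve$ for all $k$. For $q\in\R^n$ define
\[
\hat q_1=\max\{q_1,0\},\qquad \hat q_k=\hat q_{k-1}+\max\{q_k-q_{k-1},\delta\},
\]
and consider the system with $A_j=F_j^\ve(\hat q_j)$ and $B_{ij}=G_{ij}(\hat q_j-\hat q_i)$. Its forces are bounded and locally Lipschitz. Solve it backwards from
\[
\dot q(T)=0,\qquad q_1(T)=\sigma_1,\qquad q_k(T)-q_{k-1}(T)=\sigma_k .
\]
There is $M$, independent of $\sigma$, such that $|q_j(t)-q_j(T)|\le M$ on $[0,T]$. Set $\Psi_1=-q_1(0)$, and $\Psi_k=-V_k(0)=\int_0^T\dot V_k$ for $k\ge2$. We work on a box $\prod[-2M,L_k]$.

With $L_1=2M$, the component $\Psi_1$ has opposite signs on its two faces. Let $k\ge2$. If $\sigma_k=-2M$, then $B_{k-1,k}=G_{k-1,k}(\delta)$ at all times, so $\Psi_k>0$. Once $L_1,\dots,L_{k-1}$ are chosen, $\hat q_1,\dots,\hat q_{k-1}$ stay in some interval $[0,R]$ with $R\ge1$. Take $L_k>R'+2M$. If $\sigma_k=L_k$, then $\hat q_j>R'$ for $j\ge k$, and \eqref{A3} gives $\Psi_k\le0$. Hence $\Psi$ has a zero, which is a solution satisfying \eqref{eq:bc}.

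For this solution $q_1$ is strictly concave, hence increasing and positive for $t>0$. By \eqref{eq:balance}, the integrals $\int P_k$ and all the velocities are bounded independently of $\delta$. Lemma \ref{lem:gap} gives $q_k-q_{k-1}>\delta$ if $\delta$ is small enough, and then $\hat q=q$.
\end{proof}

\section{Proof of Theorem \ref{thm:existence}}\label{sec:existence}

In this section $q=q^\ve$ is the orbit of Proposition \ref{prop:bounded}. Constants do not depend on $\ve$.

\subsection{A priori estimates}

\begin{lemma}\label{lem:monotone}
Let $G\colon(0,\infty)\to(0,\infty)$ be continuous. Let $p,r\ge0$ be Lipschitz on $[a,b]$ with $r(a)=0$, and let $d>0$ be piecewise Lipschitz with only downward jumps. If
\[
\dot p\le-G(d),\qquad \dot r\le G(d),\qquad \dot d\le r-p\qquad\text{a.e.},
\]
then $d\le d(a)$ on $[a,b]$.
\end{lemma}

\begin{proof}
Let $\Gamma'=G$. The function $pr+\Gamma(d)$ can only jump downwards, and its derivative is at most $-Gr+pG+G(r-p)=0$. Hence $\Gamma(d(t))\le\Gamma(d(a))$.
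\end{proof}

Apart from their mutual repulsion, all forces on $q_1$ and $q_2$ point towards the nucleus. So the lemma applies to $p=\dot q_1$, $r=\max\{\dot q_2,0\}$ and $d=q_2-q_1$, and gives
\begin{equation}\label{eq:gapmonotone}
\dot q_2(t_0)\le0\quad\Longrightarrow\quad q_2-q_1\le q_2(t_0)-q_1(t_0)\ \text{ on }[t_0,T].
\end{equation}

\begin{lemma}\label{lem:momentum}
For every $\rho>0$ there is $C$ such that, for $k\ge2$, we have $V_k\ge-C$ at all times when $q_k\ge\rho$.
\end{lemma}

\begin{proof}
Let $A=n\max_j\sup_{[\rho,\infty)}F_j$, so that $\dot V_k\ge-A$ wherever $q_k\ge\rho$. We prove the bound $V_k\ge-C_k$ by downward induction, with $V_{n+1}=C_{n+1}=0$ and $C_k=C_{k+1}+AT$.

Suppose that $q_k(t_0)\ge\rho$ and $V_k(t_0)<-C_k$. Let $[t_1,t_0]$ be the largest interval ending at $t_0$ on which $q_k\ge\rho$. On it $V_k<-C_{k+1}\le V_{k+1}$, that is, $\dot q_k<0$. If $t_1>0$ this contradicts maximality, and if $t_1=0$ it contradicts \eqref{eq:bc}.
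\end{proof}

\begin{lemma}\label{lem:lower}
There is $c>0$ such that $q_2\ge c$ on $[0,T]$.
\end{lemma}

\begin{proof}
Write $d=q_2-q_1$, $a=q_1(T)$ and $m=\min q_2=q_2(t_0)$. Then $\dot q_2(t_0)=0$, also if $t_0$ is an endpoint, so $d\le m$ on $[t_0,T]$ by \eqref{eq:gapmonotone}. The sum $q_1+q_2$ is concave with zero derivative at $T$. Therefore $q_2\le 2a+d(T)\le2a+m$ on $[0,T]$.

Fix $\rho>0$ with $\frac{T^2}2\inf_{(0,3\rho]}G_{12}>\rho$, and suppose that $m<\rho/2$. If $a\le\rho$, then $d\le3\rho$, and
\[
a=\int_0^T t\,|\ddot q_1|\,dt\ge\int_0^Tt\,G_{12}(d)\,dt>\rho,
\]
which is absurd. So $a>\rho$, and by concavity $q_1>\rho/2$ on $[T/2,T]$. It follows that $t_0<T/2$. By Lemma \ref{lem:momentum},
\[
\frac T2\inf_{(0,m]}G_{12}\le\int_{T/2}^TP_2=-V_2(T/2)+\int_{T/2}^T\sum_{j\ge2}A_j\le C .
\]
By \eqref{A2}, this bounds $m$ from below.
\end{proof}

\subsection{Convergence to a solution of \eqref{eq:general}}

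\begin{proof}[Proof of Theorem \ref{thm:existence}]
By Lemma \ref{lem:lower} and \eqref{eq:balance}, we have $\int P_k\le C$ and $|\dot q_k|\le C$ for $k\ge2$. For every $r>0$ we have $0\le\dot q_1(t)\le\int_t^T(A_1+P_2)\le C_r$ when $q_1(t)\ge r$. Hence
\begin{equation}\label{eq:equi}
q_1(t)\le r+C_rt .
\end{equation}
If $q_{k-1}\le R$ on $[0,T]$, with $R\ge1$, then \eqref{A3} and \eqref{eq:balance} show that $q_k\le R'$ somewhere, so $q_k\le R'+CT$. By induction all positions are bounded.

For $k\ge3$, Lemma \ref{lem:gap} bounds $q_k-q_{k-1}$ from below. Let $c$ be the constant of Lemma \ref{lem:lower}. If $q_2-q_1<c/2$ at some time, then $q_1>c/2$ at that time. On the interval $\{q_1\ge c/4\}$ the velocity $\dot q_1$ is bounded, so this interval has length bounded from below, and Lemma \ref{lem:gap} applies on it. Thus all gaps stay in a compact subset of $(0,\infty)$. In particular $-\ddot q_1\ge c'>0$, and $q_1(t)\ge c'Tt/2$.

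By these bounds and the Arzel\`a--Ascoli theorem, a subsequence of $q^\ve$ converges as $\ve\to0$. The components $q_k^\ve$ with $k\ge2$ converge in $C^2[0,T]$. The first one converges in $C^2_{loc}(0,T]$ and, by \eqref{eq:equi}, uniformly on $[0,T]$. The limit is a frozen planet orbit.
\end{proof}

\section{Two-electron case}\label{sec:two}

Write $q=(x,y)$ and $d=y-x$, so that
\begin{equation}\label{eq:two}
\ddot x=-\frac Z{x^2}-\frac1{d^2},\qquad \ddot y=-\frac Z{y^2}+\frac1{d^2},\qquad \ddot d\ge\frac2{d^2}.
\end{equation}
Near a collision at $t=0$ the energy $E=\frac12\dot x^2-Z/x$ has a limit. With $z=\sqrt x$ as independent variable the system becomes regular (Levi-Civita):
\begin{equation}\label{eq:LC}
\frac{dt}{dz}=\frac{2z^2}{\sqrt{2Z+2Ez^2}},\qquad \frac{dE}{dz}=-\frac{2z}{d^2}.
\end{equation}
So the solutions leaving the collision are parametrised by $y(0)$, $\dot y(0)$ and the total energy $h$. The functions $t^{-2/3}x>0$, $y$ and $\dot y$ are analytic in $t^{1/3}$ and in these parameters.

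\subsection{Comparison with the free pair}

Let $q,\tilde q$ be two solutions on $(0,T]$ with a collision at $t=0$. Their difference $J=(\xi,\eta)=\tilde q-q$ solves
\begin{equation}\label{eq:jacobi}
\ddot\xi=\alpha\xi+\gamma(\eta-\xi),\qquad \ddot\eta=\beta\eta-\gamma(\eta-\xi),
\end{equation}
where $\alpha=Zk(x,\tilde x)$, $\beta=Zk(y,\tilde y)$, $\gamma=k(d,\tilde d)$ and
\[
k(u,v)=\frac1{u^2v}+\frac1{uv^2}=\int_0^1\frac{2\,d\vartheta}{((1-\vartheta)u+\vartheta v)^3}.
\]
For $\tilde q=q$, \eqref{eq:jacobi} is the linearised equation. On the space $\mathcal H$ of all $w=(\varphi,\psi)\in H^1([0,T],\R^2)$ with $\varphi(0)=0$, consider the quadratic form
\[
Q(w)=\int_0^T\dot\varphi^2+\dot\psi^2+\alpha\varphi^2+\beta\psi^2-\gamma(\psi-\varphi)^2 .
\]
It is finite by Hardy's inequality, since $\alpha=O(t^{-2})$. If $J$ solves \eqref{eq:jacobi} with $\xi=O(t^{2/3})$ and $\dot\xi=O(t^{-1/3})$, then
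\begin{equation}\label{eq:parts}
Q(J,w)=\dot J(T)\cdot w(T)-\dot\eta(0)\psi(0)\qquad(w\in\mathcal H).
\end{equation}
Moreover $\dot\varphi^2+\dot\psi^2\ge\frac12\dot\zeta^2$, where $\zeta=\psi-\varphi$. Hence
\begin{equation}\label{eq:positive}
w\ne0\quad\text{and}\quad\int_0^T\dot\zeta^2\ge2\int_0^T\gamma\zeta^2\qquad\Longrightarrow\qquad Q(w)>0 .
\end{equation}

\begin{lemma}\label{lem:comparison}
\leavevmode
\begin{enumerate}[label=\roman*)]
\item Let $d>0$ satisfy $\ddot d\ge2d^{-2}$ on an interval, with $\dot d(t_0)=0$. Let $D$ solve $\ddot D=2D^{-2}$ with the same Cauchy data at $t_0$. Then $d\ge D$.
\item Let $\ddot p=-2\Gamma p$ on $[0,T]$, with $\Gamma$ continuous, $p>0$ on $[0,T)$ and $p(T)=0$. If $\zeta\in H^1(0,T)$ and $\zeta(T)=0$, then
\[
\int_0^T\dot\zeta^2-2\Gamma\zeta^2\ge-\frac{\dot p(0)}{p(0)}\,\zeta(0)^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
On either side of $t_0$ the function $d$ is monotone and $\dot d^2\ge4/d(t_0)-4/d$, with equality for $D$. Separating variables gives $i)$. In $ii)$, an integration by parts shows that the difference of the two sides is $\int_0^T(\dot\zeta-\zeta\dot p/p)^2$. There is no boundary term at $T$, because the zero of $p$ is simple and $\zeta^2=o(T-t)$.
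\end{proof}

The monotonicity statements in the next lemma are close to \cite[Lemma 3.1]{BCT2}.

\begin{lemma}\label{lem:shape}
Every frozen planet orbit satisfies $\dot y\le0$, $\dot d\le0$ and $x(T)\le(Z-1)d(T)$.
\end{lemma}

\begin{proof}
The function $d$ is convex with $\dot d(T)=0$. Let $u=x/y$, and introduce the time $\tau\in[0,\tau_1]$ by $d\tau=dt/y^2$. Then $du/d\tau=\dot xy-x\dot y$ vanishes at $T$, and it decreases because $\ddot xy-x\ddot y<0$ by \eqref{eq:two}. So $u$ is increasing, and concave in $\tau$. Therefore $y^2\ddot y=(1-u)^{-2}-Z$ is increasing, and \eqref{eq:bc} gives $\dot y\le0$. Finally $u\ge u(T)\tau/\tau_1$, so
\[
0=\int_0^T\ddot y\,dt=\int_0^{\tau_1}\big((1-u)^{-2}-Z\big)\,d\tau\ge\tau_1\Big(\frac1{1-u(T)}-Z\Big).
\]
This says that $y(T)\le Zd(T)$.
\end{proof}

\begin{prop}\label{prop:index}
Let $q,\tilde q$ be frozen planet orbits on $[0,T]$, possibly equal. Then $Q$ is positive definite on $\mathcal H_0=\{w\in\mathcal H:\varphi(T)=\psi(T)\}$ and negative on the constant $e=(0,1)$. In particular $Q$ has trivial kernel.
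\end{prop}

\begin{proof}
Since $s^{-2}$ is convex, each $d_\vartheta=(1-\vartheta)d+\vartheta\tilde d$ satisfies $\ddot d_\vartheta\ge2d_\vartheta^{-2}$ and $\dot d_\vartheta(T)=0$. Let $D\le d_\vartheta$ be given by Lemma \ref{lem:comparison} $i)$. Apply part $ii)$ with $p=-\dot D$, for which $\Gamma=2D^{-3}$ and $\dot p<0$. It gives $\int\dot\zeta^2\ge4\int d_\vartheta^{-3}\zeta^2$ whenever $\zeta(T)=0$. Integrating in $\vartheta$ and using \eqref{eq:positive}, we obtain the first claim.

By \eqref{eq:two} and Lemma \ref{lem:shape},
\[
\int_0^T\frac Z{y^2\tilde y}=\int_0^T\frac{d^{-2}-\ddot y}{\tilde y}=\int_0^T\frac1{d^2\tilde y}-\int_0^T\frac{\dot y\,\dot{\tilde y}}{\tilde y^2}<\int_0^T\frac1{d^2\tilde d}.
\]
Adding the same inequality with $q$ and $\tilde q$ exchanged gives $Q(e)=\int(\beta-\gamma)<0$. If $w_0+te$ is in the kernel, with $w_0\in\mathcal H_0$, then $Q(w_0)=t^2Q(e)$. Hence $w_0=0$ and $t=0$.
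\end{proof}

\subsection{Symmetry and uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:helium} $i)$]
Existence follows from Theorem \ref{thm:existence}. The difference of two frozen planet orbits lies in the kernel of $Q$ by \eqref{eq:parts}, so it vanishes.

Now let $q$ be a simple periodic orbit, and let $\tilde q(t)=q(2T-t)$. The strictly convex function $d$ has its minimum at some $t_0\in(0,2T)$. Exchanging $q$ and $\tilde q$ if necessary, we may assume that $t_0\le T$. Let $D\le d$ be as in Lemma \ref{lem:comparison} $i)$, and let $\tilde D(t)=D(2T-t)$. Then $\gamma\le\Gamma:=k(D,\tilde D)$.

Put $p=\tilde D-D$ if $t_0<T$, and $p=-\dot D$ if $t_0=T$. In both cases $\ddot p=-2\Gamma p$. Since $D$ is even about $t_0$ and increases with $|t-t_0|$, we also have $p>0$ on $[0,T)$ and $p(T)=0$. By Lemma \ref{lem:comparison} $ii)$ and \eqref{eq:positive}, $Q$ is positive on nonzero functions which vanish at $0$ and $T$. But $J=\tilde q-q$ vanishes at both points, and $Q(J)=0$ by \eqref{eq:parts}. So $q=\tilde q$, which implies \eqref{eq:bc}.
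\end{proof}

\subsection{The multipliers}

\begin{proof}[Proof of Theorem \ref{thm:helium} $ii)$ and $iii)$]
Take $\tilde q=q$. Let $\mathcal J\subset\mathcal H$ be the three-dimensional space of Jacobi fields obtained by varying $(y(0),\dot y(0),h)$. The energy variation of $J\in\mathcal J$ is $\delta h(J)=-\ddot q(T)\cdot J(T)$. Counting dimensions, we find nonzero $J_\pm\in\mathcal J$ and $\tau\in\R$ with
\[
J_-(T)=0,\qquad \dot J_+(T)=-\tau\ddot q(T),\qquad \delta h(J_\pm)=0 .
\]
Let $(p_\pm,r_\pm)\ne(0,0)$ be their values of $(\eta(0),\dot\eta(0))$. By \eqref{eq:parts}, $Q(J_\pm)=-p_\pm r_\pm$.

Let $M$ be the linearised return map and $R=\operatorname{diag}(1,-1)$. Then $RM$ is induced by reversing the arc between two collisions, so it acts on Jacobi fields by $J\mapsto J(2T-\cdot)$ modulo $\dot q$. Since $J_-$ is odd and $J_++\tau\dot q$ is even about $T$, the vectors $(p_\pm,r_\pm)$ are eigenvectors of $RM$ with eigenvalues $\pm1$. Thus $\det M=1$ and $\Delta=p_+r_--p_-r_+\ne0$, and one computes
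\begin{equation}\label{eq:trace}
\tr M-2=\frac{4p_-r_+}{\Delta},\qquad (\tr M)^2-4=\frac{16\,p_+r_+\,p_-r_-}{\Delta^2}.
\end{equation}
As $J_-\in\mathcal H_0$, Proposition \ref{prop:index} gives $p_-r_-<0$.

The scaling field $\Sigma=\frac23q-t\dot q$ belongs to $\mathcal J$, and $\delta h(\Sigma)=-\frac23h$. This is positive, because the virial identity gives $Th=-\frac12\int_0^T|\dot q|^2$. By \eqref{eq:parts}, $Q(\Sigma,w)=-T\ddot q(T)\cdot w(T)$. Hence $Q(\Sigma)>0$ and $Q(\Sigma,J_+)=0$. The field $J_0=J_+-(\tau/T)\Sigma$ is therefore nonzero, and
\begin{equation}\label{eq:J0}
Q(J_0,w)=-r_+\psi(0),\qquad Q(J_0)\ge Q(J_+).
\end{equation}
Since $Q$ has trivial kernel, $r_+\ne0$. Now \eqref{eq:trace} proves $ii)$.

Let $Z\le2$. The inner electron falls faster than in the Kepler problem, so $T^2\le\pi^2x(T)^3/(8Z)$. Together with Lemma \ref{lem:shape} and the inequality $2(Z-1)^3\le Z$, this gives
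\[
2\gamma\le\frac4{d(T)^3}\le\frac{4(Z-1)^3}{x(T)^3}\le\frac{2Z}{x(T)^3}\le\Big(\frac\pi{2T}\Big)^2 .
\]
By Wirtinger's inequality and \eqref{eq:positive}, $Q$ is positive definite on the hyperplane $\{\psi(0)=0\}$. By \eqref{eq:J0}, $J_0$ is $Q$-orthogonal to this hyperplane, and so does not lie in it. Since $Q$ takes negative values, $Q(J_0)<0$. Therefore $p_+r_+=-Q(J_+)>0$, and \eqref{eq:trace} gives $|\tr M|<2$.
\end{proof}

\section{Many-electron case}\label{sec:many}

Set $\mu=1/Z$, so that $\mu(n-1)<1$. We look for $\lambda>0$ and a frozen planet orbit on $[0,1]$ of
\begin{equation}\label{eq:scaled}
\ddot q_i=-\frac\lambda{q_i^2}+\nu\sum_{j\ne i}\frac{\sgn(i-j)}{(q_i-q_j)^2},\qquad \nu=\lambda\mu .
\end{equation}
Then $(ZT^2/\lambda)^{1/3}q(t/T)$ is a frozen planet orbit of \eqref{eq:coulomb}, with the same ratios between the positions. We prescribe the behaviour of a fixed number of electrons near the nucleus, and control the others only through estimates that are uniform in $n$.

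Close encounters are described by \emph{explosions}. These are the solutions of
\[
U_i''=\sum_{j\ne i}\frac{\sgn(i-j)}{(U_i-U_j)^2},\qquad \tau\ge0,
\]
for two or three particles which start at rest with $\sum U_i=0$. The following lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:explosion}
There is $\kappa\in(0,1)$ with the following property. Call \emph{admissible} the vectors $(-v,v)$ with $v>0$ and $(-u-v,u,v)$ with $|u|<\kappa v$. For each admissible $\omega$ there is an explosion $U^\omega$, with $U^\omega(0)$ continuous in $\omega$, whose velocity tends to $\omega$ as $\tau\to\infty$. On compact sets of admissible vectors the convergence is uniform, and $U^\omega_{i+1}-U^\omega_i\ge2c_0(1+\tau)$ for some $c_0>0$.
\end{lemma}

Fix an integer $L>4/\kappa$ and put $n_0=2L+3$. Given $N$, let $m$ be the even number in $\{2L+N,2L+N+1\}$. Fix a subset $S\subset\{L+1,\dots,L+N\}$, and put $K=m+|S|+1$. If $n\ge n_0+2N$, then $n>K$. We construct one orbit for each $S$.

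\subsection{Limit configurations}

A \emph{Kepler arc} is a solution of $\ddot z=-\lambda/z^2$, where now $\lambda\ge0$. For an arc on $[0,1]$ with $z(1)=H$ and $\dot z(1)=0$, the linearised equation gives $\partial z(0)/\partial H\ge1$. So for each $X>0$ there is exactly one arc with $z(0)=X$ and $\dot z(1)=0$. It depends smoothly on $(\lambda,X)$, and $0\le\dot z(0)\le\lambda/X^2$.

Define a curve $\eta$ on $[0,m]$ as follows. It leaves the origin at time $0$ with energy $1-\lambda$ and moves along Kepler arcs. At each time $k\in S$ its velocity drops by $\dot z_k(0)$, where $z_k$ is the arc just described with $X=\eta(k)$. For $\lambda=0$ we have $\eta(t)=\sqrt2\,t$, while for large $\lambda$ the curve turns back before time $1$. As long as $\dot\eta(m)>0$, it is increasing and concave and depends continuously on $\lambda$. So there is a first value $\lambda_1>0$ at which
\[
\dot\eta(m)=\frac{\lambda_1}{8\eta(m)^2}.
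\]
From now on $\lambda\in[0,\lambda_1]$. For $k\in S$, concavity gives $\eta\le2\eta(k)$ on $[k,k+L]\subset[0,m]$. Therefore
\begin{equation}\label{eq:ratio}
\dot\eta(k^+)>\int_k^{k+L}\frac\lambda{\eta^2}\ge\frac{L\lambda}{4\eta(k)^2}\ge\frac L4\,\dot z_k(0)\ge\frac{\dot z_k(0)}\kappa .
\end{equation}

We now fold $\eta$ as in \cite{BCT}. For $k=1,\dots,m$, one electron follows $\eta(k-1+t)$ if $k$ is odd, and $\eta(k-t)$ if $k$ is even. It meets the next one at the \emph{site} $\eta(k)$ at time $e_k$, where $e_k=1$ for odd $k$ and $e_k=0$ for even $k$. For $k\in S$ we insert between the two a \emph{hovering} electron $z_k(|t-e_k|)$. By \eqref{eq:ratio} and comparison of Kepler arcs, it meets its neighbours only at time $e_k$.

This describes the $K-1$ \emph{inner} electrons. The $K$-th electron leaves the last site at $t=0$, and those with index $j>K$ are called \emph{outer}. On each of the halves $[0,\frac12]$ and $[\frac12,1]$, let $s$ be the distance from the adjacent endpoint of $[0,1]$. Electrons which share a site at that endpoint are \emph{partners} on that half.

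Let $\bp\in\R^{2(K-1)}$ consist of numbers $X_k,v_k$ for $k\le m$ and $u_k,H_k$ for $k\in S$. The configuration above corresponds to the point $\bp(\lambda)$ given by
\[
X_k=\eta(k),\qquad v_k=\dot\eta(k^-),\qquad u_k=\dot z_k(0),\qquad H_k=z_k(1).
\]
Put $\omega_k=(-v_k,v_k)$ for $k\notin S$, and $\omega_k=(-v_k,u_k,v_k-u_k)$ for $k\in S$. By \eqref{eq:ratio}, these vectors are admissible near $\bp(\lambda)$.

Each such $\bp$ assigns to every inner electron a Kepler \emph{half-arc} on each half. The members of site $k$ start from $X_k$ with $s$-velocities $\omega_k$. At the other endpoint, the hovering electron of site $k$ starts from rest at $H_k$. At $t=0$, the first electron leaves the origin with energy $1-\lambda$. Let $\Phi_0(\bp,\lambda)\in\R^{2(K-1)}$ be the jump of the positions and velocities at $t=\frac12$.

The maps $\Phi_0$ and $D_{\bp}\Phi_0$ are continuous, and $\Phi_0(\bp(\lambda),\lambda)=0$. The matrix $D_{\bp}\Phi_0(\bp(\lambda),\lambda)$ is block triangular with invertible diagonal blocks. Indeed, matching the $k$-th piece of $\eta$ determines $(X_k,v_k)$ from the data at the previous site, since the Kepler flow is a diffeomorphism. Matching a hovering electron determines $(u_k,H_k)$ from $X_k$, since $\partial z(0)/\partial H\ge1$. Let $\Lambda_\lambda$ be the inverse matrix. For all small $\varrho>0$ and all $\lambda\in[0,\lambda_1]$,
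\begin{equation}\label{eq:newton}
|\Lambda_\lambda\Phi_0(\bp(\lambda)+\bw,\lambda)-\bw|_\infty\le\varrho/2\qquad\text{if }|\bw|_\infty\le\varrho .
\end{equation}
By compactness we can fix $\varrho$, and then positive constants $v_*,c_0,t_*,\rho,\theta$, so that the following hold for all these $\bp=\bp(\lambda)+\bw$.
\begin{enumerate}[label=(\alph*)]
\item We have $v_*\le v_m\le X_m/2$, and $v_m\le\lambda_1/(5X_m^2)$ if $\lambda=\lambda_1$. The $\omega_k$ lie in a compact admissible set, for which Lemma \ref{lem:explosion} holds with $c_0\le v_*/2$.
\item We have $2\theta<t_*<\frac12$, \ $16\lambda_1t_*\le v_*X_m^2$, \ $12\rho<v_*t_*$ \ and \ $\theta v_m\le\rho$.
\item The half-arcs keep their order, and two of them which are not partners stay at least $2\rho$ apart. All of them stay in $[0,X_m]$, and those which are not partners of the $K$-th electron stay below $X_m-2\rho$.
\end{enumerate}
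In what follows $c,C>0$ depend only on $N$ and $S$. The symbol $o(1)$ refers to $\mu\to0$ and is uniform in all other parameters, including $n$.

\subsection{A truncated problem}

Write $x=q_K$, $y=q_{K+1}$ and $Y=X_m+3\rho$, and let $\delta>0$. Put $\hat q_j=q_j$ for $j\le K$, and
\[
\hat q_{K+1}=\hat y=\max\{y,Y\},\qquad \hat q_j=\hat q_{j-1}+\max\{q_j-q_{j-1},\delta\}\quad(j>K+1).
\]
Let $d=\max\{\hat y-x,\delta\}$ on the left half and $d=\max\{y-x,\delta\}$ on the right half. For $i<j$ define $B_{ij}=\nu/d_{ij}^2$, where
\[
d_{ij}=\begin{cases}
\max\{q_j-q_i,c_0s\}&\text{if $i,j$ are partners},\\
\max\{\hat q_j-q_i,\rho\}&\text{if $i<K$ and $i,j$ are not partners},\\
d+\hat q_j-\hat y&\text{if }i=K,\\
\hat q_j-\hat q_i&\text{if }i>K.
\end{cases}
\]
Let $A_i=\lambda/q_i^2$ for $i<K$ and $A_i=\lambda/\max\{\hat q_i,\rho\}^2$ for $i\ge K$. The truncated system is
\[
\ddot q_i=-A_i+\sum_{j<i}B_{ji}-\sum_{j>i}B_{ij},
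\]
with one further change: for $i<K$, the total force exerted by the electrons which are not partners of $i$ is cut off at $\pm\sqrt\mu$.

For $\lambda>0$ we solve this system on each half, starting from the endpoint. The first electron leaves the origin at $t=0$ with energy $1-\lambda$; as in \eqref{eq:LC}, this is a regular initial value problem. All other initial velocities are zero. The members of site $k$ start from $X_k+\nu U_i^{\omega_k}(0)$, and the hovering electrons start from $H_k$ at their other endpoint. The remaining data are
\[
\sigma_{K+1}=y(0),\quad \sigma_j=q_j(0)-q_{j-1}(0)\ \ (j>K+1),\quad \ell_j=q_j(1)-q_j(0)\ \ (j\ge K).
\]

\begin{lemma}\label{lem:limit}
For small $\mu$ the solutions exist on both halves and depend continuously on the data. Moreover:
\begin{enumerate}[label=\roman*)]
\item the impulse which a member $i$ of site $k$ receives from its partners during $[0,s]$ is $(U_i^{\omega_k})'(s/\nu)+o(1)$, uniformly in $s\le\frac12$;
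\item the inner electrons are uniformly within $o(1)$ of their half-arcs, and so are their velocities at $t=\frac12$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $s=\nu\tau$ and $q_i=X_k+\nu U_i$. In these variables $U^{\omega_k}$ solves the equations with partner forces only, because its gaps exceed $c_0\tau$. On a bounded interval $\tau\le\tau_0$ the other forces contribute $O(\nu)$. For the $K$-th electron we use here that $\sum_{j>K}B_{Kj}\le\nu n/\rho^2\le C$ while $x\le X_m+2\rho$. So $i)$ holds on $[0,\nu\tau_0]$ by continuous dependence. The later impulse is at most $2\int_{\nu\tau_0}^\infty\nu(c_0s)^{-2}ds=2/(c_0^2\tau_0)$. Letting $\tau_0\to\infty$ proves $i)$.

Apart from its partners and the attraction, an inner electron feels a force of size at most $\sqrt\mu$. So $ii)$ follows from $i)$ and Gronwall's lemma, except for $q_1$ on the left half. There the energy $E$ of $q_1$ satisfies $|dE/dq_1|\le\sqrt\mu$, and the speed along the limit arc is at least $c$. Hence the time $\int_0^\xi(2E+2\lambda/q_1)^{-1/2}dq_1$ needed to reach a height $\xi$ converges uniformly, which gives $ii)$ in this case too. In particular the inner electrons do not return to the nucleus. All other forces are bounded and locally Lipschitz, so existence and continuity follow.
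\end{proof}

Let $I=\int_0^1\sum_{j>K}B_{Kj}$, and let $\int_0^1\ddot x$ denote the sum of the integrals over the two halves. By Lemma \ref{lem:limit} $i)$ and (b),
\begin{equation}\label{eq:xbalance}
\int_0^1\ddot x=v_m+o(1)-\int_0^1A_K-I,
\end{equation}
\begin{equation}\label{eq:xupper}
\dot x\le v_m+o(1)\ \text{ on }[0,\tfrac12],\qquad x\le X_m+2\rho\ \text{ on }[0,\theta].
\end{equation}

\begin{prop}\label{prop:truncated}
Let $\mu$ be small enough, depending only on $N$ and $S$, and let $\delta^2<\mu Y^2/(2n)$ for all the values of $Y$ above. Then for some $\lambda\in(0,\lambda_1]$, some $|\bw|_\infty\le\varrho$ and some $(\sigma_j),(\ell_j)$, the two halves join to a $C^1$ solution on $(0,1]$.
\end{prop}

\begin{proof}
There is $M=M(n,\mu,\delta)$ which bounds $|\dot q_j|$ on both halves for all $j\ge K$ and all data. We apply the Poincar\'e--Miranda theorem, pairing variables and equations as follows.

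\emph{The variables $\bw$.} Let $\Phi$ be the jump of the positions and velocities of the inner electrons at $t=\frac12$. By Lemma \ref{lem:limit} and \eqref{eq:newton}, the $i$-th component of $\Lambda_\lambda\Phi$ has the sign of $\bw_i$ when $|\bw_i|=\varrho$.

\emph{The variables $\ell_j\in[-2M,2M]$.} The jump of $q_j$ at $t=\frac12$ differs from $\ell_j$ by at most $M$.

\emph{The variables $\sigma_k\in[-6M,L_k]$.} We use $\Psi_k=\int_0^1(P_k-\sum_{j\ge k}A_j)$, which is minus the jump of $V_k$. If $\sigma_k=-6M$, then $d_{k-1,k}=\delta$ on the right half, so $\Psi_k\ge\lambda(\mu/(2\delta^2)-n/Y^2)>0$. Once the previous $L_i$ are chosen, there is $R$ such that $d_{ij}\ge\hat q_j-R$ for $i<k\le j$ when $\sigma_k$ is large. Since $\mu(n-1)<1$, we get $\sum_{i<k}B_{ij}<A_j$, and so $\Psi_k<0$, on the face $\sigma_k=L_k$ if $L_k$ is large enough.

\emph{The variable $\lambda\in[\lambda_0,\lambda_1]$.} We use $\int_0^1\ddot x$, which is minus the jump of $\dot x$. We have $\int A_K+I\le\lambda(\rho^{-2}+n\mu\delta^{-2})$, so \eqref{eq:xbalance} is positive at a sufficiently small $\lambda_0>0$. At $\lambda=\lambda_1$, (a) and \eqref{eq:xupper} give $x\le\frac32X_m$ on the left half. Then $\int A_K\ge2\lambda_1/(9X_m^2)$, and \eqref{eq:xbalance} is negative by (a).

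At a common zero all the jumps vanish.
\end{proof}

\subsection{Removing the truncations}

\begin{proof}[Proof of Theorem \ref{thm:many}]
Consider the solution of Proposition \ref{prop:truncated}. We show that no truncation is active if $\mu$ is small in terms of $N$ and $S$, and $\delta$ is small in terms of $n$ and $\mu$ as well.

\smallskip
\emph{Step 1: impulses and velocities.} Let $W=\sum_{j>K}A_j$ and $w=\int_0^1W$. By \eqref{eq:xbalance}, $\int A_K+I=v_m+o(1)$. For $i<K<j$ we have $q_i\le X_m+\rho$ and $\hat q_j\ge Y$. Hence $d_{ij}\ge c\hat q_j$, and
\begin{equation}\label{eq:far}
B_{ij}\le C\mu A_j\qquad(i<K<j).
\end{equation}
The identity \eqref{eq:balance} holds for $k>K$. For $k=K+1$ it gives $I\le w\le I+C\mu w$. Consequently
\begin{equation}\label{eq:w}
I\le w\le C,\qquad c\le\lambda+w,\qquad \int_0^1P_k\le w\quad(k>K).
\end{equation}
It follows that $|\dot q_j|\le C$ for all $j\ge K$.

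Since $w\le Cn\lambda$, we have $\lambda\ge c/n$. So $\int_0^1d_{k-1,k}^{-2}\le Cn/\mu$ for $k>K$. Lemma \ref{lem:gap}, applied on each half, shows that the truncations at level $\delta$ are inactive for small $\delta$. Then the functions $\hat q_j=q_j+\hat y-y$, $j>K$, are $C$-Lipschitz and at least $Y$. Therefore
\begin{equation}\label{eq:W}
W(t)\le Cw\le C\qquad\text{for all }t .
\end{equation}
By \eqref{eq:far}, the forces that were cut off at $\pm\sqrt\mu$ are $O(\mu)$. This cut-off is thus inactive too.

\smallskip
\emph{Step 2: $\mu/\lambda=o(1)$.} Let $2\le l\le n-K$ and $1\le h\le l/2$. There are at least $l/2$ pairs $K<i<j\le K+l$ with $j-i=h$, and their distances $d_{ij}$ add up to at most $h\hat q_{K+l}$. Each such pair contributes to $h$ of the $P_k$. By Jensen's inequality,
\[
\sum_{k=K+2}^{K+l}P_k\ge\nu\sum_{h\le l/2}h\,\frac{(l/2)^3}{(h\hat q_{K+l})^2}\ge c\mu\,l^3\log l\;A_{K+l}.
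\]
Integrating and using \eqref{eq:w}, we find $\int A_{K+l}\le Cw/(\mu l^2\log l)$. Also $\int A_{K+l}\le C\lambda$ for every $l\ge1$. So for any integer $l_0\ge2$,
\[
w\le C\lambda l_0+\frac{Cw}{\mu l_0\log l_0}.
\]
Take $l_0=\lceil\mu^{-1}|\log\mu|^{-1/2}\rceil$. For small $\mu$ the last term is at most $w/2$. Then \eqref{eq:w} gives $c\le\lambda l_0$, that is, $\mu/\lambda\le C\mu l_0=o(1)$.

\smallskip
\emph{Step 3: the motion of $x$.} On $[\theta,1]$ the inner electrons push $x$ with a force at most $C\nu$, while $A_K\ge c\lambda$. Using also \eqref{eq:far}, we get
\begin{equation}\label{eq:pair}
\ddot x\le-\frac\nu{d^2}\ \text{ on }[\theta,1],\qquad \ddot y\le\frac\nu{d^2}-\frac12A_{K+1}\ \text{ on }[0,1].
\end{equation}
In particular $\dot x\ge0$ on $[\theta,1]$. On $[0,\theta]$, \eqref{eq:xupper} gives $d\ge\rho$ and $d_{Kj}\ge c\hat q_j$, so $\sum_{j>K}B_{Kj}\le C\mu$ by \eqref{eq:W}. By (b), the attraction lowers $\dot x$ by at most $v_*/4$ during $[0,t_*]$, as long as $x\ge X_m/2$. Together with Lemma \ref{lem:limit} $i)$, these facts give
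\begin{equation}\label{eq:xlower}
\begin{gathered}
x\ge X_m-o(1)\ \text{ on }[0,1],\\
\dot x(t)\ge\tfrac34v_*-o(1)-\int_\theta^t\sum_{j>K}B_{Kj}\ \text{ on }[\theta,t_*].
\end{gathered}
\end{equation}

\smallskip
\emph{Step 4: $y>Y$.} Suppose that $\min y\le Y$. Then $\hat y\le C$ and $A_{K+1}\ge c\lambda$. On the left half we have $d\le C$ and $d_{Kj}=\hat q_j-x\ge c\,d\,\hat q_j$. So \eqref{eq:W} gives
\begin{equation}\label{eq:outerforce}
\sum_{j>K}B_{Kj}\le\frac{C\mu}{d^2}\qquad\text{on }[0,\tfrac12].
\end{equation}
By \eqref{eq:pair}, $\ddot y\le-c\lambda$ on $[0,\theta]$. Hence $y$ decreases there and $\dot y(\theta)\le-c\lambda$.

Let $t_1\in(\theta,t_*]$ be the largest time such that $\dot y\le0$ and $\dot x\ge v_*/2$ on $[\theta,t_1]$. Apply Lemma \ref{lem:monotone} on $[t_1,1]$, with $G(s)=\nu s^{-2}$, $p=\dot x$ and $r=\max\{\dot y,0\}$. Its hypotheses hold by \eqref{eq:pair}, and because the jump of $d$ at $t=\frac12$ is not positive. We obtain $d\le d(t_1)$ on $[t_1,1]$, so that $\nu/(2d(t_1)^2)\le I\le C$. Since $\dot d\le-v_*/2$ on $[\theta,t_1]$, Step 2 gives
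\[
\mu\int_\theta^{t_1}\frac{dt}{d^2}\le\frac{2\mu}{v_*d(t_1)}\le C\sqrt{\mu/\lambda}=o(1).
\]
Now \eqref{eq:pair}, \eqref{eq:xlower} and \eqref{eq:outerforce} yield
\[
\dot y(t_1)\le\lambda(-c+o(1))<0,\qquad \dot x(t_1)\ge\tfrac34v_*-o(1)>v_*/2 .
\]
Therefore $t_1=t_*$, and by (b)
\[
x(t_*)\ge X_m-o(1)+v_*t_*/4>Y .
\]
For $t\ge t_*$ we have $\hat y>x>Y$, hence $y>Y$. For $t\le t_*$ we have $y(t)\ge y(t_*)>Y$. This contradiction shows that $y>Y$ on $[0,1]$, so $\hat q=q$.

\smallskip
\emph{Step 5: the remaining truncations.} Those at level $\rho$ are inactive by (c), Lemma \ref{lem:limit} $ii)$ and \eqref{eq:xlower}. Let $i<j$ be partners at site $k$. Then $q_i\le q_j+o(1)$, so $A_i-A_j\ge-o(1)$. Lemma \ref{lem:limit} $i)$ gives
\[
q_j-q_i\ge\nu\,(U_j^{\omega_k}-U_i^{\omega_k})(s/\nu)-o(1)s>c_0s .
\]
For the pair $(K-1,K)$ this argument is valid on $[0,\theta]$, where the outer electrons exert a force $O(\mu)$ on $x$. On $[\theta,\frac12]$ we use instead $\dot x\ge0$ and $\dot q_{K-1}\le-v_*+o(1)<-c_0$. Thus $q$ is a frozen planet orbit of \eqref{eq:scaled}.

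\smallskip
\emph{Step 6: the orbits are distinct.} Let $S\ne S'$, and let $k$ be the least element of their symmetric difference, say $k\in S$. The electron which follows the $k$-th piece of $\eta$ has the same index $i$ for both sets. For $S$, the electrons $i+1$ and $i+2$ are partners at time $e_k$, so $q_{i+2}(e_k)/q_{i+1}(e_k)=1+o(1)$. For $S'$ they are not, and this ratio is at least $1+c$. So the $2^N$ subsets give $2^N$ different orbits of \eqref{eq:coulomb}, as soon as $\mu$ is below a threshold $1/Z_N$ which depends only on $N$.
\end{proof}

\appendix
\section{Explosions of two and three electrons}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:explosion}]
For two particles, energy conservation shows that $U^\omega(0)=(-1,1)/(2v^2)$ has the required properties.

For three particles, start from the symmetric explosion $U=(-r,0,r)$, where
\[
r''=\frac5{4r^2},\qquad r(0)=1,\qquad (r')^2=\frac52\Big(1-\frac1r\Big).
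\]
Its limit velocities are distinct, and the forces decay like $\tau^{-2}$. By continuous dependence up to a large time and a continuity argument afterwards, all nearby explosions have gaps at least $c(1+\tau)$. Their velocities therefore converge uniformly to a limit $\Omega(U(0))$. The linearised equation has coefficients $O((1+\tau)^{-3})$, so its solutions grow at most linearly and their derivatives converge uniformly. Hence $\Omega$ is a $C^1$ map of the plane $\{\sum U_i=0\}$ into itself, defined near $(-1,0,1)$. By scaling, it extends homogeneously with degree $-\frac12$. By the inverse function theorem and homogeneity, it suffices to show that $D\Omega(-1,0,1)$ is invertible.

By homogeneity, $(-1,0,1)$ is an eigenvector with nonzero eigenvalue. The variation with initial value $(-\frac12,1,-\frac12)$ is $\zeta(\tau)(-\frac12,1,-\frac12)$, where
\[
\zeta''=-6\zeta/r^3,\qquad \zeta(0)=1,\qquad \zeta'(0)=0 .
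\]
So the second eigenvalue is $\zeta'(\infty)$. In the variable $\varsigma=\sqrt{1-1/r}\in[0,1)$ the equation becomes
\[
(1-\varsigma^2)\zeta_{\varsigma\varsigma}-4\varsigma\zeta_\varsigma+\tfrac{48}5\zeta=0 .
\]
Thus $\zeta=\sum_{j\ge0}a_j\varsigma^{2j}$, with
\[
a_0=1,\qquad a_{j+1}=\Big(1-\frac{58}{5(2j+1)(2j+2)}\Big)a_j .
\]
No factor vanishes and the infinite product converges, so $a_j\to a_\infty\ne0$. By Abel's theorem, $\zeta/r=(1-\varsigma^2)\zeta\to a_\infty$. Therefore $\zeta'(\infty)=a_\infty\sqrt{5/2}\ne0$.
\end{proof}

\end{document}
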